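\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[numbers]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{{\sf OPT}}

\title{Fair Range $k$-center Without Guessing the Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fair range $k$-center, the number of centers taken from each of $m$ disjoint groups must lie in a prescribed interval. Jones, Nguyen and Nguyen gave an offline $3$-approximation in $O(nk)$ time, and a one-pass $(13+O(\eps))$-approximation that stores $O(km\log(1/\eps)/\eps)$ points and takes $O(nk\log(1/\eps)/\eps)$ time. We give short, self-contained proofs of both theorems. The offline algorithm is a single loop that either finds an augmenting path or raises a lower bound on the optimum. The streaming algorithm summarizes each group using one increasing threshold, with no parallel guesses, and then calls the offline algorithm once. In the same space, it improves the factor to $11+O(\eps)$ and the running time to $O(nk)$, independent of $\eps$.
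\end{abstract}

\section{Introduction}

When a few points are chosen to represent a dataset, one may require that every demographic group receives its share of them. Kleindessner et al.~\cite{KAM} studied $k$-center with an exact quota for each group, and Jones, Nguyen and Nguyen~\cite{JNN22} relaxed the quotas to ranges.

Formally, the input is a set $S$ of $n$ points with a metric $d$, a partition of $S$ into nonempty groups $S_1,\dots,S_m$, an integer $k\ge1$, and integers $0\le l_i\le u_i$. A set $C\subseteq S$ is \emph{fair} if $|C|=k$ and $l_i\le|C\cap S_i|\le u_i$ for every $i$. Assuming that a fair set exists, we look for one whose cost $\max_{s\in S}d(s,C)$ is close to
\[
\OPT=\min_{C\text{ fair}}\ \max_{s\in S}d(s,C).
\]

The main theorem of \cite{JNN22} (Theorem 17 there) is a one-pass $(13+O(\eps))$-approximation that stores $O(km\log(1/\eps)/\eps)$ points and runs in $O(nk\log(1/\eps)/\eps)$ time. Neither bound depends on the aspect ratio of the metric. Its proof uses the other principal result of that paper (Theorem 9), an offline $3$-approximation in $O(nk)$ time. Much of the work in both proofs goes into meeting these bounds when $\OPT$ is unknown.

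\subsection{Our Contributions}

We prove both theorems from first principles, without ever testing and then retracting a guess for $\OPT$.

In the offline setting, the proof in \cite{JNN22} uses two binary searches, a reduction from flows with lower bounds, and a dedicated analysis of Dinic's algorithm. It also imports two lemmas and a runtime theorem from \cite{JNN20}. We replace all of this by one loop in which a radius $r$ and a prefix of the Gonzalez sequence only grow. The factor $3$ follows from the invariant $r\le\OPT$. Since nothing is undone, $k+1$ graph searches of $O(n)$ time each suffice (Theorem~\ref{thm:offline}).

In the streaming setting, the algorithm of \cite{JNN22} runs many guesses in parallel, aborts and restarts them, and passes pivots with sets of replacement candidates from one instance to another. It ends with a merging procedure and a separate fallback for the case where every guess is too small. We need none of these steps. Each group has one threshold and a few buffers that are filled in rotation, and each arriving point is compared with one buffer only. The fairness bounds are not consulted until the stream ends. This gives factor $11+O(\eps)$ in $O(nk)$ time and the same space (Theorem~\ref{thm:stream}).

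\subsection{Related Works}

Matching well-separated points to nearby groups goes back to Chen et al.~\cite{CLLW}. Applying this to a Gonzalez prefix, and bounding the number of edges through disjoint balls, is due to Jones et al.~\cite{JNN20}. Gadekar et al.~\cite{GGT} give a short proof of the factor $3$ for fair $k$-supplier with lower bounds, using nested binary searches in $O((kn+k^{2.5})\log n\log k)$ time. Our network is a trimmed version of the one in \cite{JNN22}. It encodes the subsets of fair sets, which El Halabi et al.~\cite{EMNTT} characterized and showed to form a matroid. Raising a threshold when a path search stalls is a classical method for bottleneck assignment~\cite{DZ}. Our step is to let that same process choose the prefix, which keeps the network sparse throughout.

Streaming with a geometrically growing threshold is due to Charikar et al.~\cite{CCFM}. Guha~\cite{Guha} and McCutchen and Khuller~\cite{MK} made the accumulated error negligible by running parallel copies whose thresholds jump by a factor of about $1/\eps$, and this technique underlies \cite{Kale,JNN22}. Our rotation produces the same jumps without parallel copies; we have not seen it elsewhere. Periodic calls to the Gonzalez algorithm, which remove the aspect ratio from the running time, come from \cite{JNN22}. Separate summaries for the groups are used in \cite{GLJC,LJGC}.

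For quotas that sum to $k$, better one-pass factors are now known: $7+\eps$~\cite{LGJ}, $5+\eps$~\cite{GLJC}, and smaller values in Euclidean space~\cite{LJGC}. These results do not cover ranges, and the memory bounds stated in \cite{GLJC,LJGC} grow with the aspect ratio. Hotegni et al.~\cite{HMV} treat ranges offline for $\ell_p$ objectives.

\section{Preliminaries}

A distance is evaluated in constant time, and $d(p,\emptyset)=\infty$. We fix an optimal fair set $C^*$. The offline algorithm first replaces $u_i$ by $\min\{u_i,|S_i|\}$, which does not change the fair sets. Since a fair set exists, we then have
\begin{equation}\label{eq:feasible}
l_i\le u_i\le|S_i|\quad\text{for all }i,\qquad \sum_i l_i\le k\le\sum_i u_i .
\end{equation}

\subsection{The Gonzalez Sequence}

On a nonempty set $X\subseteq S$, the Gonzalez algorithm~\cite{Gonzalez} picks any $a_1\in X$ and sets $d_1=\infty$. For $j=2,\dots,k+1$ it picks a point $a_j\in X$ farthest from $\{a_1,\dots,a_{j-1}\}$, and $d_j$ denotes that distance. Points may repeat once $d_j=0$. Maintaining each point's distance to the chosen set, this takes $O(|X|k)$ time.

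\begin{lemma}\label{lem:gonzalez}
\begin{enumerate}
\item[(a)] For $2\le h\le k+1$, every point of $X$ is within $d_h$ of $\{a_1,\dots,a_{h-1}\}$, and $a_1,\dots,a_h$ are pairwise at least $d_h$ apart.
\item[(b)] Points of $S$ that are pairwise more than $2\OPT$ apart have distinct nearest centers in $C^*$, so there are at most $k$ of them. In particular, $d_{k+1}\le2\OPT$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (a) is the choice of $a_h$. Distances to a growing set do not increase, so $d(a_j,a_{j'})\ge d_{j'}\ge d_h$ for $j<j'\le h$. For (b), two points with a common nearest center in $C^*$ are within $2\OPT$ of each other. The last claim follows from (a) with $h=k+1$.
\end{proof}

\subsection{Augmenting Paths}

In a network with integer capacities and sink $t$, an integral flow \emph{routes} a set $V$ of vertices if each vertex of $V$ has net outflow $1$ and flow is conserved at all other vertices except $t$. We use the basic fact about augmenting paths~\cite{FF}. If $f$ routes $V$ and $f^*$ routes $V\cup\{v\}$, where $v\notin V$, then the residual network of $f$ has a path from $v$ to $t$, because $f^*-f$ is a unit flow from $v$ to $t$ in it. Pushing one unit along any such path turns $f$ into a flow that routes $V\cup\{v\}$.

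\section{Offline $k$-center for Range-Based Fairness}

\subsection{Designing the Algorithm}

Run the Gonzalez algorithm on $S$. For $h\le k+1$ and $r\ge0$, the network $G(h,r)$ has a vertex $v_j$ for each $j\le h$, a vertex $w_i$ for each group, and two more vertices $t'$ and $t$. Its edges are:
\begin{itemize}
\item a \emph{shift edge} $(v_j,w_i)$ of capacity $1$ whenever its \emph{length} $d(a_j,S_i)$ is at most $r$;
\item for each group, $(w_i,t)$ of capacity $l_i$ and $(w_i,t')$ of capacity $u_i-l_i$;
\item $(t',t)$ of capacity $k-\sum_i l_i$.
\end{itemize}
A unit of flow on $(v_j,w_i)$ means that a center from $S_i$ is opened near $a_j$. Group $i$ has $l_i$ places reserved for it, and the groups share the remaining places through $t'$.

\begin{algorithm}[ht]
\caption{Offline fair range $k$-center}\label{alg:offline}
\DontPrintSemicolon
Compute $a_1,\dots,a_{k+1}$ and $d_1,\dots,d_{k+1}$; set $h\gets1$, $r\gets0$, $f\gets0$\;
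\While{$d_h>2r$}{
  \eIf{the residual network of $f$ in $G(h,r)$ has a path from $v_h$ to $t$}{
    push one unit along the path and set $h\gets h+1$\;
  }{
    $r\gets\min\big(\{d_h/2\}\cup\{d(a_j,S_i): j\le h,\ i\le m,\ d(a_j,S_i)>r\}\big)$\label{line:raise}\;
  }
}
For each shift edge $(v_j,w_i)$ carrying flow, put a point of $S_i$ nearest to $a_j$ into $C$\label{line:open}\;
Extend $C$ to a fair set and return it\label{line:extend}\;
\end{algorithm}

In Algorithm~\ref{alg:offline} the network only grows, and $f$ always routes $\{v_1,\dots,v_{h-1}\}$. The edges into $t$ have total capacity $k$, so $h$ never exceeds $k+1$. Each iteration increases $h$ or moves $r$ up within a finite set, so the loop ends.

\subsection{Correctness and Runtime}

\begin{lemma}\label{lem:invariant}
Throughout Algorithm~\ref{alg:offline}, $r\le\OPT$.
\end{lemma}

\begin{proof}
Suppose line~\ref{line:raise} is about to raise $r$ from at most $\OPT$ to more than $\OPT$. Then $d_h>2\OPT$ and $G(h,r)=G(h,\OPT)$. By Lemma~\ref{lem:gonzalez}, the points $a_1,\dots,a_h$ have distinct nearest centers in $C^*$. Send one unit from each $v_j$ to the group of the center of $a_j$, along a shift edge of length at most $\OPT$. Then $w_i$ receives at most $|C^*\cap S_i|$ units. It passes as many as it can to $t$ and the rest, at most $|C^*\cap S_i|-l_i\le u_i-l_i$, to $t'$. In total $t'$ receives at most $k-\sum_i l_i$ units and passes them to $t$. This flow $f^*$ routes $\{v_1,\dots,v_h\}$ in $G(h,r)$. Hence an augmenting path exists, and line~\ref{line:raise} would not have been reached.
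\end{proof}

\begin{lemma}\label{lem:output}
Line~\ref{line:extend} can be carried out in $O(n)$ time, and the output has cost at most $3r$.
\end{lemma}

\begin{proof}
Let $x_i=l_i+f(w_i,t')$. The capacities give $l_i\le x_i\le u_i$ and $\sum_i x_i\le k$. At most $x_i$ units pass through $w_i$, so line~\ref{line:open} picks at most $x_i$ points of $S_i$. By \eqref{eq:feasible}, we can increase the $x_i$, keeping $x_i\le u_i$, until they sum to $k$, and then add points of each $S_i$ until $|C\cap S_i|=x_i$. The resulting set is fair.

When the loop ends, $d_h\le2r<\infty$, so $h\ge2$. By Lemma~\ref{lem:gonzalez}(a), every point of $S$ is within $2r$ of some $a_j$ with $j<h$, and each such $a_j$ is within $r$ of $C$.
\end{proof}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:offline} can be implemented in $O(nk)$ time and $O(n+km)$ words of memory.
\end{lemma}

\begin{proof}
In $O(nk)$ time, compute the Gonzalez sequence and a table whose row $j$ holds the $m$ lengths $d(a_j,S_i)$ and points attaining them. We bring the network up to date only on entering the loop body. At that moment $a_1,\dots,a_h$ are pairwise more than $2r$ apart, so each point of $S$ is within $r$ of at most one of them and accounts for at most one shift edge. Edges are never removed, so \emph{at most $n$ shift edges are inserted in the entire run}. This gives the memory bound. Every increase of $r$ inserts an edge or ends the loop, so there are at most $n+1$ increases.

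\emph{Finding paths.} While $h$ is fixed, so is $f$, and the residual network only gains edges. We therefore run one graph search from $v_h$, and resume it whenever a new edge leaves a vertex it has reached. Each edge is scanned once, which takes $O(n+k+m)=O(n)$ time for each of the at most $k+1$ values of $h$.

\emph{Finding new edges.} For each $j\le h$, remember the shortest edge of row $j$ not yet inserted, and rescan the row after each insertion from it. An iteration finds the new value of $r$, and the rows that need insertions, by reading these $h$ minima. There are $O(n)$ iterations and $O(n)$ row scans, so the total time is $O(nk)$ provided that rows have $O(k)$ entries. This proves the lemma for $m\le k$, the case analyzed in \cite{JNN22}.

\emph{Many groups.} If $m>k$, we shorten the rows first. Call a group \emph{optional} if $l_i=0<u_i$. In row $j$, keep only the at most $k$ groups with $l_i>0$ and the $k$ optional groups nearest to $a_j$ (all of them if there are fewer). Linear-time selection~\cite{BFPRT} does this in $O(m)$ time per row. Only the flow $f^*$ of Lemma~\ref{lem:invariant} is affected. If it uses a discarded edge $(v_j,w_i)$, then group $i$ is optional, that unit continues to $t'$, and row $j$ retains $k$ optional groups at least as close to $a_j$. There are at most $k-1$ other units, so one of these groups carries no flow and the unit can reach $t'$ through it instead. Repeating this removes all discarded edges from $f^*$, so Lemma~\ref{lem:invariant} still holds.
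\end{proof}

\subsection{Putting it Together}

Lemmas~\ref{lem:invariant} and~\ref{lem:output} show that the output is fair and has cost at most $3\OPT$. With Lemma~\ref{lem:time}, we obtain the offline theorem.

\begin{theorem}\label{thm:offline}
Algorithm~\ref{alg:offline} returns a fair set of cost at most $3\OPT$ in $O(nk)$ time.
\end{theorem}

\section{Streaming Fair $k$-center}

Fix $0<\eps\le1/2$ and let
\[
b=\lceil\log_{1+\eps}(1+1/\eps)\rceil=O(\log(1/\eps)/\eps).
\]
For each group $i$, the streaming algorithm keeps the first $\min\{k,|S_i|\}$ points of $S_i$ and hands the later ones, as they arrive, to that group's copy of Algorithm~\ref{alg:summary}. Let $T_i$ consist of the kept points and the output of this copy. When the stream ends, we run Algorithm~\ref{alg:offline} on $T=\bigcup_iT_i$ with the given $k$, $l_i$ and $u_i$.

Algorithm~\ref{alg:summary} works in rounds. Each round thins one buffer to at most $k$ points and then refills it with points that are far from it. Thinning a buffer repeatedly accumulates error. However, a buffer is used only once in $b$ rounds, and in the meantime the threshold $R$ grows by a factor of at least $1+1/\eps$. Its old error is then negligible compared with $R$.

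\begin{algorithm}[ht]
\caption{Summarizing a stream of points of $S$}\label{alg:summary}
\DontPrintSemicolon
$R\gets0$; the buffers $B_0,\dots,B_{b-1}$ start empty and are allocated on first use\;
\For{rounds $q=0,1,2,\dots$}{
  let $B$ refer to the buffer $B_{q\bmod b}$, and set $\delta\gets0$\;
  \If{$B\ne\emptyset$}{
    run the Gonzalez algorithm on $B$; set $B\gets\{a_1,\dots,a_k\}$ and $\delta\gets d_{k+1}$\label{line:thin}\;
  }
  $R\gets\max\{(1+\eps)R,\ \delta\}$\label{line:threshold}\;
  \While{fewer than $k+1$ points have been added to $B$ in this round}{
    \lIf{the stream has ended}{\Return the union of the buffers}
    read the next point $p$, and add it to $B$ if $d(p,B)>R$\;
  }
}
\end{algorithm}

\subsection{Analysis}

We bound the space and time first, and then the error.

\begin{lemma}\label{lem:resources}
Algorithm~\ref{alg:summary} stores at most $(2k+1)b$ points and takes $O(k)$ amortized time per point.
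\end{lemma}

\begin{proof}
A buffer has at most $k$ points after thinning and gains at most $k+1$ before it is thinned again. So reading a point takes $O(k)$ time. Line~\ref{line:thin} takes $O(k^2)$ time, which we charge to the $k+1$ points added in the preceding round.
\end{proof}

\begin{lemma}\label{lem:cover}
Every point read by Algorithm~\ref{alg:summary} is within $\rho=2(1+\eps)^2\OPT$ of its output.
\end{lemma}

\begin{proof}
Let $R_q$ be the threshold set in round $q$, so $R_0=0$. A completed round $q$ adds $k+1$ points that are pairwise more than $R_q$ apart, so $R_q<2\OPT$ by Lemma~\ref{lem:gonzalez}(b). The same lemma gives $\delta\le2\OPT$. By line~\ref{line:threshold}, every round therefore has $R_q\le2(1+\eps)\OPT$.

We claim that when round $q$ stops, its buffer is within $(1+\eps)R_q$ of every point read in rounds $q,q-b,q-2b,\dots$. A point read in round $q$ itself is either stored or within $R_q$ of the buffer. By induction, a point from one of the earlier rounds is within $(1+\eps)R_{q-b}$ of the buffer when round $q$ begins. Since
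\[
R_q\ge(1+\eps)^bR_{q-b}\ge\frac{1+\eps}{\eps}\,R_{q-b},
\]
that distance is at most $\eps R_q$. By Lemma~\ref{lem:gonzalez}(a), thinning increases it by at most $\delta\le R_q$, which proves the claim. The lemma follows by applying the claim to the last round of each buffer.
\end{proof}

\begin{theorem}\label{thm:stream}
For $0<\eps\le1/2$, fair range $k$-center has a deterministic one-pass algorithm with approximation factor $3+8(1+\eps)^2\le11+20\eps$ that stores $O(km\log(1/\eps)/\eps)$ points and runs in $O(nk)$ time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cover}, every point of $S_i$ is within $\rho$ of $T_i$. Move each center in $C^*\cap S_i$ to a nearest point of $T_i$. If some centers collide, restore their number with other points of $T_i$, which is possible because $|T_i|\ge\min\{k,|S_i|\}\ge|C^*\cap S_i|$. This gives a fair subset of $T$ that is within $\OPT+\rho$ of every point of $T$. By Theorem~\ref{thm:offline}, the offline call returns a fair set $C$ within $3(\OPT+\rho)$ of every point of $T$. Hence, for every $s\in S$,
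\[
d(s,C)\le\rho+3(\OPT+\rho)=\big(3+8(1+\eps)^2\big)\OPT.
\]
By Lemma~\ref{lem:resources}, the pass takes $O(nk)$ time and stores $O(kmb)$ points. Since $|T|\le n$, Lemma~\ref{lem:time} shows that the offline call takes $O(nk)$ time and $O(|T|+km)=O(kmb)$ words.
\end{proof}

In particular, $\eps=1/10$ gives factor $12.68<13$ with $O(km)$ stored points. Setting $l_i=u_i$ and rescaling $\eps$ gives the result for exact quotas.

\begin{corollary}
For $0<\eps\le1/2$, $k$-center with an exact quota for each group has a one-pass $(11+\eps)$-approximation that stores $O(km\log(1/\eps)/\eps)$ points and runs in $O(nk)$ time.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BFPRT}
M.~Blum, R.~W. Floyd, V.~Pratt, R.~L. Rivest, and R.~E. Tarjan.
Time bounds for selection.
\emph{Journal of Computer and System Sciences}, 7(4):448--461, 1973.

\bibitem{CCFM}
M.~Charikar, C.~Chekuri, T.~Feder, and R.~Motwani.
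Incremental clustering and dynamic information retrieval.
\emph{SIAM Journal on Computing}, 33(6):1417--1440, 2004.

\bibitem{CLLW}
D.~Z. Chen, J.~Li, H.~Liang, and H.~Wang.
Matroid and knapsack center problems.
\emph{Algorithmica}, 75(1):27--52, 2016.

\bibitem{DZ}
U.~Derigs and U.~Zimmermann.
An augmenting path method for solving linear bottleneck assignment problems.
\emph{Computing}, 19:285--295, 1978.

\bibitem{EMNTT}
M.~El~Halabi, S.~Mitrovi\'c, A.~Norouzi-Fard, J.~Tardos, and J.~Tarnawski.
Fairness in streaming submodular maximization: Algorithms and hardness.
In \emph{NeurIPS}, 2020.

\bibitem{FF}
L.~R. Ford and D.~R. Fulkerson.
\emph{Flows in Networks}.
Princeton University Press, 1962.

\bibitem{GGT}
A.~Gadekar, A.~Gionis, and S.~Thejaswi.
Fair clustering for data summarization: Improved approximation algorithms and complexity insights.
arXiv:2410.12913, 2024.

\bibitem{Gonzalez}
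T.~F. Gonzalez.
Clustering to minimize the maximum intercluster distance.
\emph{Theoretical Computer Science}, 38:293--306, 1985.

\bibitem{Guha}
S.~Guha.
Tight results for clustering and summarizing data streams.
In \emph{ICDT}, pages 268--275, 2009.

\bibitem{GLJC}
L.~Guo, Z.~Lin, C.~Jia, and C.~Chen.
Improved streaming algorithm for fair $k$-center clustering.
arXiv:2510.05937, 2025.

\bibitem{HMV}
S.~S. Hotegni, S.~Mahabadi, and A.~Vakilian.
Approximation algorithms for fair range clustering.
In \emph{ICML}, 2023.

\bibitem{JNN20}
M.~Jones, H.~L. Nguyen, and T.~Nguyen.
Fair $k$-centers via maximum matching.
In \emph{ICML}, 2020.

\bibitem{JNN22}
M.~Jones, H.~L. Nguyen, and T.~Nguyen.
Fair range $k$-center.
arXiv:2207.11337, 2022.

\bibitem{Kale}
S.~Kale.
Small space stream summary for matroid center.
In \emph{APPROX/RANDOM}, 2019.

\bibitem{KAM}
M.~Kleindessner, P.~Awasthi, and J.~Morgenstern.
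Fair $k$-center clustering for data summarization.
In \emph{ICML}, 2019.

\bibitem{LGJ}
Z.~Lin, L.~Guo, and C.~Jia.
Streaming fair $k$-center clustering over massive dataset with performance guarantee.
In \emph{PAKDD}, 2024.

\bibitem{LJGC}
Z.~Lin, C.~Jia, L.~Guo, and C.~Chen.
Parameterized and streaming algorithms for Euclidean fair $k$-center clustering.
arXiv:2609.06384, 2026.

\bibitem{MK}
R.~M. McCutchen and S.~Khuller.
Streaming algorithms for $k$-center clustering with outliers and with anonymity.
In \emph{APPROX/RANDOM}, 2008.

\end{thebibliography}

\end{document}
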